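\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmAone}{Theorem A.1}
\newtheorem*{thmBone}{Theorem B.1}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\Esd}{\operatorname{Esd}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}

\begin{document}

\title{Optimal simplicial representatives of homotopy group elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each element of a homotopy group $\pi_d(X)$ of a finite simplicial set $X$ is represented by a simplicial map from some triangulation of $S^d$. Filakovsk\'y, Franek, Wagner and Zhechev showed how to compute such maps for a set of generators when $X$ comes with a certificate of simple connectivity. If $X$ has $n$ simplices, their algorithm takes time $2^{P_d(n)}$ for an unspecified polynomial $P_d$, and their lower bound is $2^{\Omega(n)}$.

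We determine the exponent. For every fixed $d\ge3$, generators can be computed in time $2^{O(n^{d-2})}$, and there are inputs for which every generating set requires a sphere with $2^{\Omega(n^{d-2})}$ simplices. For $k$-connected spaces, $1\le k\le d-2$, the exponent $d-2$ is replaced by $\lfloor(d-2)/k\rfloor$ in both bounds.

For $d\ge5$ the upper bound holds for all simply connected inputs, with no certificate. For $d=2,3$ we show that without a certificate there is no computable bound at all.
\end{abstract}

\section{Introduction}

The homotopy group $\pi_d(X)$ classifies maps from the sphere $S^d$ to a space $X$ up to deformation. It is undecidable whether a finite simplicial complex is simply connected. If $X$ is known to be simply connected, however, then $\pi_d(X)$ is computable \cite{Brown}, and for fixed $d$ it is computable in polynomial time \cite{polypost}. These algorithms return an abstract abelian group.

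Filakovsk\'y, Franek, Wagner and Zhechev \cite{FFWZ} gave an algorithm that returns generators of $\pi_d(X)$ as simplicial maps $\Sigma\to X$, where $\Sigma$ is a triangulation of $S^d$. Its input is a $1$-reduced simplicial set, or more generally a space with an explicit contraction of its loops. Let $n=\size(X)$ be the number of nondegenerate simplices. In the $1$-reduced case their running time is $2^{P_d(n)}$ for some polynomial $P_d$, and they construct spaces for which $\Sigma$ needs $2^{\Omega(n)}$ simplices.

This leaves two questions. The first is the true degree of the polynomial in the exponent. The second is whether the certificate of simple connectivity is needed; the authors suspect that it is \cite[Section~5]{FFWZ}. We answer the first question in all dimensions, and the second in all dimensions except~$4$.

\subsection{Our Results: The Exact Exponent}

\begin{thmA}
Let $d\ge3$ be fixed. There is an algorithm that takes a simply connected simplicial set or simplicial complex $X$ of size $n$, assumed to be a $1$-reduced simplicial set if $d\le4$, and computes generators of $\pi_d(X)$ as simplicial maps from triangulations of $S^d$ to $X$ in time $2^{O(n^{d-2})}$.
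\end{thmA}

The case $d=2$ is omitted because the $2$-simplices of a $1$-reduced simplicial set are spheres and generate $\pi_2$. The bound is optimal up to the constant in the exponent.

\begin{thmB}
Let $d\ge3$ be fixed. For all large $n$ there is a $d$-dimensional $1$-reduced simplicial set $X$ of size at most $n$ with the following property. Every generating set of $\pi_d(X)$ contains an element all of whose simplicial representatives $\Sigma\to X$ have $\size(\Sigma)\ge2^{\Omega(n^{d-2})}$.
\end{thmB}

Sections~\ref{s:A} and~\ref{s:B} prove sharper versions, Theorems~A.1 and~B.1. They give the exact exponent for every connectivity. Theorem~A.1 also covers inputs with a loop contraction, at a cost polynomial in its length. For such inputs, including the $1$-reduced ones, $\Sigma$ is a subdivision of $\partial\Delta^{d+1}$, and the image of any one simplex of $\Sigma$ can be computed in \emph{polynomial} time.

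In low dimensions some certificate is unavoidable.

\begin{thmC}
Let $d\ge2$, and let $\mathcal S$ be a decidable class of finite simplicial complexes, all homeomorphic to $S^d$. There is no computable function $b$ such that, for every finite simply connected complex $X$, the group $\pi_d(X)$ is generated by simplicial maps $\Sigma\to X$ with $\Sigma\in\mathcal S$ and $\size(\Sigma)\le b(\size(X))$.
\end{thmC}

For $d=2,3$ one may take all triangulations of $S^d$, since these spheres are recognizable (see \cite{Thompson} for $d=3$). For $d\ge5$ the sphere is unrecognizable by a theorem of Novikov \cite{VKF}, so there is no conflict with Theorem~A. We do not settle whether a certificate is needed for $d=4$. By Theorem~C, a computable bound without one would imply that $S^4$ is unrecognizable, which is a well-known open problem.

\subsection{Related and Future Work}

\heading{Explicit maps.}
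The algorithm of \cite{FFWZ} combines the Whitehead tower with Berger's effective Hurewicz theorem \cite{Berger}. We know of no later improvement of its upper or lower bound. Our algorithm uses instead Curtis's theorem on the lower central series of Kan's loop group \cite{Curtis}. Our lower bound starts from the chain of degree-two maps of \cite{FFWZ} and iterates it by Whitehead products.

\heading{Quantitative homotopy theory.}
Hadamard's inequality for sparse boundary matrices is the usual way to bound homology in terms of the number of simplices; see, for instance, \cite{Newman}. For a fixed target, Chambers, Dotterrer, Manin and Weinberger \cite{CDMW} and Manin \cite{Manin} construct efficient maps by rounding real cochains to integral ones, one stage of a tower at a time. The first step of Lemma~\ref{l:cochain} is a combinatorial form of their idea. Their constants depend on the target, and that dependence is what we have to control.

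\heading{Homology spheres.}
Hausmann and Vogel \cite{HV} represent homotopy classes of plus constructions, in dimensions at least $5$, by homology spheres mapping to the original space. Section~\ref{s:nocert} can be read as a quantitative relative of their result, which it does not use. The group theory there is that of universal central extensions, as in Novikov's theorem (see \cite[Section~3]{BW} for the presentation). The geometry uses two classical devices: the two surgeries on a capped torus \cite{FQ}, and reflection in the faces of a manifold with corners \cite{Davis}.

\heading{Open problems.}
Besides the case $d=4$ without a certificate, it remains to find the corresponding bounds for the sets $[K,X]$ of homotopy classes with a general domain $K$. Theorem~\ref{t:spread} and Lemmas~\ref{l:lift} and~\ref{l:retract} already apply to any $K$.

\subsection{Structure of the paper}
Section~\ref{s:outline} outlines the algorithm and Section~\ref{s:prelim} fixes notation. Section~\ref{s:A} derives Theorem~A from five statements, which are proved in Sections~\ref{s:gen}--\ref{s:nocert}. Theorems~B and~C are proved in Section~\ref{s:B}.

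\section{Outline of the Algorithm}\label{s:outline}

\heading{The four steps.}
Let $\hat X$ be $X$ with a cone attached to its $1$-skeleton. A nilpotent quotient of the loop group gives a simplicial set $P$ with the same homotopy groups as $\hat X$ up to dimension $d$. The simplices of $P$ are integer vectors, so they have norms.
\begin{enumerate}
\item We compute generators of $\pi_d(X)$ as maps $\partial\Delta^{d+1}\to P$ of norm $2^{O(n^{d-2})}$. Only commutators of weight at most $d-2$ give rise to linear systems with large solutions, and there are $O(n^{d-2})$ of them.
\item We subdivide the sphere and spread the map out until its norm is bounded by a constant depending only on $d$.
\item A simplex of bounded norm involves only boundedly many simplices of $X$. The map can therefore be lifted to $\hat X$ by looking up a finite table.
\item We remove the cone. This is easy if a loop contraction is given. Otherwise, for $d\ge5$, we replace the part of the sphere that lies over the cone by explicit manifolds mapping to $X$. The result is a homotopy sphere, and hence a sphere.
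\end{enumerate}

\heading{The main technical points.}
In step 2 the final bound must be independent of $n$, although the vectors have polynomially many coordinates. We achieve this by moving different coordinates to different places in the subdivision. In step 4 we can only compute with the fact that $H_1(X)=0$. The triviality of $\pi_1(X)$ is used solely to prove that the output is correct.

\section{Definitions and Preliminaries}\label{s:prelim}

Throughout, $d$ is fixed. Implied constants and polynomials depend only on $d$, and \emph{bounded} means bounded in terms of $d$ alone. We replace $X$ by its $(d+1)$-skeleton, and all estimates concern simplices of dimension at most $d+1$. The finite tables we use depend only on $d$ and can be found by exhaustive search. We refer to \cite{May,GJ} for simplicial sets and to \cite{RS} for PL topology.

\subsection{Complexes, Subdivisions and Loop Contractions}

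A simplicial complex is regarded as a simplicial set by ordering its vertices. A simplicial map of complexes becomes order-preserving if the vertices of the domain are ordered according to their images. Chains and cochains of simplicial sets are normalized.

\heading{Edgewise subdivision.}
Let $K$ be an ordered complex of dimension at most $d$. A $j$-simplex of the edgewise subdivision $\Esd_TK$ \cite{EG} is a matrix $(v_{a,b})$, with $1\le a\le T$ and $0\le b\le j$, of vertices of one simplex of $K$, which is weakly increasing when read row by row. Its vertices are its columns, and a column is placed at the average of its entries. The subdivision is natural for order-preserving maps. It has $O(T^d\size K)$ simplices, of diameter $O(1/T)$. If $K$ has bounded vertex degrees, so does $\Esd_TK$.

Taking the $a$th row defines a simplicial map $p_a\colon\Esd_TK\to K$ homotopic to the identity. Since the entries of a matrix increase at most $d$ times,
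\begin{equation}\label{e:rows}
\text{each simplex of $\Esd_TK$ has at most $d$ nonconstant rows.}
\end{equation}
There are at most $2d+1$ distinct rows, and we encode the matrix by listing them with their multiplicities in binary.

A \emph{refinement} of $K$ \emph{with factor} $T$ is a complex $K'=\Esd_{T_s}\cdots\Esd_{T_1}K$ with $s$ bounded and $T=T_1\cdots T_s$. We write $p\colon K'\to K$ for the composition of the maps $p_1$.

\heading{Loop contractions.}
Fix a rooted spanning tree of $X$. Each edge, joined to the root in the tree, gives an edge loop. A \emph{move} on a loop inserts or deletes a degenerate edge, an edge followed by its inverse, or the boundary of a $2$-simplex. A \emph{loop contraction} lists, for each edge, a sequence of loops that leads by moves from its loop to the constant loop. Its \emph{length} $\ell$ is the total length of the loops listed. The certificates of \cite{FFWZ}, with exponents written in unary, convert to this form in polynomial time. A $1$-reduced simplicial set has a contraction of bounded length.

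\begin{lemma}\label{l:sc}
For a simplicial set $Y$ of size $n$ and bounded dimension, one can compute in polynomial time an ordered complex $Y^{sc}$ of size $O(n)$ and a weak equivalence $Y^{sc}\to Y$. A loop contraction of $Y$ can be converted in polynomial time into one of $Y^{sc}$.
\end{lemma}
\begin{proof}
The first statement is in \cite[Appendix~B]{exthard}, following \cite{Jardine}. The complex $Y^{sc}$ is the nerve of the poset of nondegenerate simplices of the barycentric subdivision $\Sd Y$. It is functorial in $Y$, and is the union of the complexes $\langle\sigma\rangle^{sc}$ of bounded size, where $\langle\sigma\rangle\subseteq Y$ is generated by one simplex.

Join each vertex of $Y^{sc}$ to a vertex of $Y$ inside the smallest $\langle\sigma\rangle^{sc}$ containing it. An edge prolonged by these paths lies in one $\langle\sigma\rangle^{sc}$, so boundedly many moves turn it into a subdivided edge path of $Y$. In this way any loop of $Y^{sc}$ becomes a subdivided loop of $Y$. We contract it using the given contraction. By functoriality, each move in $Y$ costs boundedly many moves in $Y^{sc}$.
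\end{proof}

\subsection{Nilpotent Quotients of the Loop Group}

\heading{Moore complexes.}
For a simplicial group $B$, put $\widetilde B_j=\bigcap_{i>0}\ker d_i$. An element is \emph{spherical} if all its faces are trivial, and $\pi_jB$ is the group of spherical $j$-simplices modulo $d_0\widetilde B_{j+1}$. If $B$ is abelian, it is a chain complex with $\partial=\sum(-1)^id_i$, and
\begin{equation}\label{e:nu}
\nu=(1-s_0d_1)(1-s_1d_2)\cdots(1-s_{j-1}d_j)\colon B_j\to\widetilde B_j
\end{equation}
is a chain map, the projection along the degenerate subgroup.

\heading{Curtis's theorem.}
Let $Y$ be a $0$-reduced simplicial set of size $O(n)$, and let $GY$ be Kan's loop group. The group $GY_j$ is free on $O(n)$ of the $(j+1)$-simplices of $Y$, and each face or degeneracy operator sends a generator to a word of length at most two. For a simplicial group $H$, the classifying complex has $\overline WH_j=H_{j-1}\times\dots\times H_0$. A spherical $w\in H_{j-1}$ corresponds under $\pi_{j-1}H\cong\pi_j\overline WH$ to the simplex $(w,1,\dots,1)$. There is a natural weak equivalence $Y\to\overline WGY$.

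Let $GY=\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ be the lower central series.

\begin{theorem}[Curtis \cite{Curtis}; see also \cite{IRS}]
If $Y$ is simply connected, then $\Gamma_r$ is $\lceil\log_2r\rceil$-connected.
\end{theorem}

Put $c=2^d$, and for $r\le c$ let
\[
N^r=GY/\Gamma_{r+1},\qquad L^r=\Gamma_r/\Gamma_{r+1},\qquad P^r=\overline WN^r.
\]
We write $N(Y)=N^c$ and $P(Y)=P^c$. If $Y$ is simply connected, the natural map $Y\to P(Y)$ induces isomorphisms on $\pi_j$ for $j\le d$.

For any ordered complex $X$, let $\hat X=X\cup(o*X^{(1)})$, where $o$ is a new first vertex. Collapsing the cone gives a homotopy equivalence from $\hat X$ to a $1$-reduced simplicial set $\overline X$. Hence there is a natural map
\[
\iota\colon\hat X\to P(\overline X)
\]
that induces isomorphisms on $\pi_j$ for $j\le d$. Both spaces are simply connected.

\heading{Norms.}
We use the following classical facts \cite[Chapter~5]{MKS}. Sending each generator $x$ to $1+\xi_x$ embeds $N^r_j$ in the ring of integer polynomials in noncommuting variables $\xi_x$, truncated above degree $r$. The basic commutators of weight $r$ form a basis of $L^r_j$, which thus has rank $O(n^r)$. The embedding identifies $L^r_j$ with the integral Lie polynomials of degree $r$, and these form a direct summand of the polynomials of degree $r$.

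We store an element of $N^r_j$ as its polynomial, and define its \emph{norm} to be the sum of the absolute values of the coefficients. The norm of a simplex of $P^r$ is the largest norm of an entry. The norm of a map or cochain is the largest norm of a value. An operation is \emph{tame} if it takes polynomial time and sends arguments of norm at most $U$ to values of norm $(U+2)^{O(1)}$. This bound does not involve $n$, so tame operations preserve boundedness.

\begin{lemma}\label{l:tame}
Products, inverses, faces, degeneracies and the projections $N^r\to N^{r-1}$ are tame. So is the passage, in either direction, between an element of $L^r_j$ and its coordinate vector with the $\ell^1$-norm. There are tame set-theoretic sections $\lambda\colon N^{r-1}_j\to N^r_j$.
\end{lemma}
\begin{proof}
The norm is submultiplicative, and a product of more than $c$ polynomials without constant term vanishes. Hence $g^{-1}=\sum_{i\le c}(1-g)^i$, and
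\begin{equation}\label{e:prod}
\|g_1\cdots g_s\|\le\Bigl(1+\sum_i\|g_i-1\|\Bigr)^c.
\end{equation}
Faces and degeneracies send monomials to polynomials of bounded norm. This proves the first statement.

The embedding of $L^r_j$ is a direct sum over multidegrees, with boundedly many kinds of summand. This gives the second statement.

For the third, write $g\in N^{r-1}_j$ as an ordered product of powers of basic commutators, and let $\lambda g$ be the same product in $N^r_j$. The exponents are found one weight at a time, by dividing by the product already found. By \eqref{e:prod} and the second statement, the sum of their absolute values is $(\|g\|+2)^{O(1)}$ at each of the boundedly many steps. Now apply \eqref{e:prod} once more.
\end{proof}

\section{Proof of Theorem A}\label{s:A}

Fix $1\le k\le d-2$, and put
\[
e=\lfloor(d-2)/k\rfloor.
\]
Theorem~A follows from the case $k=1$ of the next statement.

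\begin{thmAone}
Let $X$ be a $k$-connected simplicial set or complex of size $n$. One can compute polynomially many simplicial maps $\Sigma_i\to X$ from triangulations of $S^d$ that generate $\pi_d(X)$, together with the relations among them, within the following bounds.
\begin{enumerate}
\item[(a)] If a loop contraction of length $\ell$ is given, the time is $(\ell+2)^{O(1)}2^{O(n^e)}$. Each $\Sigma_i$ arises from $\partial\Delta^{d+1}$ by boundedly many edgewise and barycentric subdivisions. Their parameters, and the image of any given simplex, can be computed in time polynomial in $n+\ell$.
\item[(b)] If $d\ge5$, the time is $2^{O(n^e)}$, and no loop contraction is required.
\end{enumerate}
\end{thmAone}

The proof rests on five statements. In all of them $X$ is an ordered complex of size $n$, and $K$ is an ordered complex of dimension at most $d$. The first, proved in Section~\ref{s:gen}, is the source of the exponent.

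\begin{lemma}\label{l:gen}
If $X$ is $k$-connected, one can compute in polynomial time simplicial maps $f_i\colon\partial\Delta^{d+1}\to P(\overline X)$ of norm $2^{O(n^e)}$ that represent the images of generators $\alpha_i$ of $\pi_d(X)$, and also the relations among the $\alpha_i$.
\end{lemma}

The next is proved in Section~\ref{s:spread}. A map on a refinement of $K$ is \emph{computed locally} from a map $f$ on $K$ of norm at most $U$ if its value on a simplex $\sigma$ is computed, in time polynomial in $n+\log U$, from the values of $f$ on the faces of the smallest simplex of $K$ containing $\sigma$.

\begin{theorem}[Spreading]\label{t:spread}
Let $f\colon K\to P(\overline X)$ be a simplicial map of norm at most $U$, where $U\ge2$. There are a refinement $K'$, whose factor $(nU)^{O(1)}$ and parameters are computed from $X$ and $U$ in time polynomial in $n+\log U$, and a simplicial map $f'\colon K'\to P(\overline X)$ of bounded norm that is homotopic to $fp$. The map $f'$ is computed locally from $f$.
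\end{theorem}

The following two lemmas are proved in Section~\ref{s:back}.

\begin{lemma}\label{l:lift}
If $f\colon K\to P(\overline X)$ has bounded norm, there are a bounded $t$ and a simplicial map $g\colon\Sd^tK\to\hat X$ with $|\iota g|\simeq|f|$. The restriction of $g$ to $\Sd^t\sigma$ is read from $f(\sigma)$ in a finite table.
\end{lemma}

\begin{lemma}\label{l:retract}
Given a loop contraction of $X$ of length $\ell$, one can compute in polynomial time a simplicial map $\Esd_S\hat X\to X$, with $S=(n+\ell)^{O(1)}$, that is homotopic to a retraction $|\hat X|\to|X|$.
\end{lemma}

The last statement is proved in Section~\ref{s:nocert}.

\begin{theorem}[Removing the cone]\label{t:nocert}
Let $d\ge5$ and let $X$ be simply connected. Let $g\colon\Sigma\to\hat X$ be a simplicial map from a PL $d$-sphere with bounded vertex degrees. In time polynomial in $2^n+\size\Sigma$ one can compute an oriented triangulation $\Sigma'$ of $S^d$ and a simplicial map $\Sigma'\to X$ representing $\rho_*[g]$, for some retraction $\rho\colon|\hat X|\to|X|$.
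\end{theorem}

\begin{proof}[Proof of Theorem A.1]
By Lemma~\ref{l:sc} we may assume that $X$ is an ordered complex. Apply Lemma~\ref{l:gen}, Theorem~\ref{t:spread} and Lemma~\ref{l:lift} in turn. We obtain maps $g_i\colon\Sigma\to\hat X$, where $\Sigma$ is a subdivision of $\partial\Delta^{d+1}$ with bounded degrees and $2^{O(n^e)}$ simplices. Each value of $g_i$ is computable in polynomial time.

Since $\iota$ is injective on $\pi_d$, the map $g_i$ represents the image of $\alpha_i$ in $\pi_d(\hat X)$. Every retraction $|\hat X|\to|X|$ therefore sends $[g_i]$ to $\alpha_i$. For (a), compose $\Esd_Sg_i$ with the map of Lemma~\ref{l:retract}. For (b), apply Theorem~\ref{t:nocert}.
\end{proof}

For $d=2$, the group $\pi_2(\hat X)$ is generated by the spheres $\partial(o*\sigma)$, where $\sigma$ is a triangle of $X$. So Lemma~\ref{l:retract} alone gives generators of $\pi_2(X)$ in time polynomial in $n+\ell$.

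\section{Proof of Theorems B and C}\label{s:B}

We keep the notation $k,e$. Theorem~B follows from the case $k=1$ below.

\begin{thmBone}
For each $m\ge1$ there is a $d$-dimensional $k$-connected complex $X$ of size $O(m)$, with a loop contraction of length $O(m)$, that has the following property. Every generating set of $\pi_d(X)$ contains an element all of whose simplicial representatives have at least $2^{m^e}$ $d$-simplices. The $k$-reduced simplicial set $X/X^{(k)}$ has the same property.
\end{thmBone}

\begin{lemma}\label{l:indep}
Let $Y$ be a finite simply connected complex, and let $u\in\pi_j(Y)$ have infinite order. Let $W$ be the wedge of $Y$ with spheres $a_0,\dots,a_m$ of dimension $k+1$. Then the Whitehead products $[u,a_i]$ are linearly independent in $\pi_{j+k}(W)$.
\end{lemma}
\begin{proof}
The rational homotopy Lie algebra of a wedge is the free product of those of the summands \cite[Section~24]{FHT}. Its enveloping algebra is the free product of their enveloping algebras. There the words $ua_i$ and $a_iu$ are linearly independent, and $[u,a_i]=\pm ua_i\pm a_iu$.
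\end{proof}

\begin{proof}[Proof of Theorem B.1]
Put $q_j=d-1-(e-j)k$ and $Q_j=2^{m^j}$. Then $q_1\ge k+1$, $q_e=d-1$, $Q_0=2$ and $Q_j=Q_{j-1}^m$. We construct CW complexes $W_j\subset Y_j$ and classes $y_{j,i},y'_{j,i}\in\pi_{q_j}(W_j)$, for $1\le j\le e$ and $0\le i\le m$.

Let $W_1$ be a wedge of $q_1$-spheres $y_{1,0},\dots,y_{1,m}$, and put $y'_{1,i}=2y_{1,i}$. For $j\ge2$, let $W_j$ be the wedge of $Y_{j-1}$ with $(k+1)$-spheres $a_{j,0},\dots,a_{j,m}$, and put
\[
y_{j,i}=[y_{j-1,0},a_{j,i}],\qquad y'_{j,i}=[y_{j-1,m},a_{j,i}].
\]
In both cases, $Y_j$ is obtained from $W_j$ by attaching $(q_j+1)$-cells along $y_{j,i}-y'_{j,i-1}$, for $1\le i\le m$. We claim that
\begin{itemize}
\item in $W_j$, the $y_{j,i}$ are linearly independent and $y'_{j,i}=Q_{j-1}y_{j,i}$;
\item in $Y_j$, the class $y_{j,0}$ has infinite order and $y_{j,m}=Q_jy_{j,0}$.
\end{itemize}
The first statement is clear for $j=1$. For $j\ge2$ it follows from the second statement for $j-1$, by Lemma~\ref{l:indep} and bilinearity. The group $\pi_{q_j}(Y_j)$ is the quotient of $\pi_{q_j}(W_j)$ by the classes $y_{j,i}-Q_{j-1}y_{j,i-1}$, so the first statement for $j$ implies the second.

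Let $E_1,\dots,E_m$ be the $d$-cells of $Y_e$. Attach two more $d$-cells, $E_0$ along $y_{e,0}$ and $E_{m+1}$ along $y_{e,m}$, and call the result $X$. All cells other than the base point have dimension greater than $k$, so $X$ is $k$-connected. Its $(d-1)$-skeleton is $W_e$, and $\pi_d(X,W_e)$ is free abelian on the $E_i$. The image of $\pi_d(X)$ in this group is the kernel of the boundary map to $\pi_{d-1}(W_e)$. By the claim, this kernel is generated by
\[
Q_{e-1}^mE_0+\sum_{i=1}^mQ_{e-1}^{m-i}E_i-E_{m+1}.
\]
So every generating set contains a class whose Hurewicz image has, as its coefficient of $E_0$, a nonzero multiple of $2^{m^e}$.

We now triangulate. Each attaching map takes values in a wedge of at most $2e$ of the spheres, and up to their names it belongs to a finite list independent of $m$. Fix a simplicial approximation of each map in the list. In place of a cell, attach the simplicial mapping cylinder and a cone on its free end. This gives a homotopy equivalent complex, again called $X$, of size $O(m)$. Choose spanning trees in the spheres and extend them into the attached pieces. The loop of each edge then lies in a simply connected subcomplex of bounded size, which gives a loop contraction of length $O(m)$.

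A $d$-simplex $\tau$ of the cone that belongs to $E_0$ has, up to sign, the same coefficient in a homology class as $E_0$. Its coefficient in the Hurewicz image of $\Sigma\to X$ is a signed count of the $d$-simplices of $\Sigma$ mapped onto $\tau$. This proves the bound for $X$.

Finally, $X^{(k)}\to X$ is null-homotopic, so $X\to X/X^{(k)}$ has a left homotopy inverse. Since $d\ge k+2$, the quotient map is also an isomorphism on $H_d$. It therefore identifies the two Hurewicz images, and the same count applies.
\end{proof}

\heading{Necessity of a certificate.}
Collins and Miller \cite{CM} (see \cite[Theorem~3.1]{BW} for this form) constructed a computable sequence of finite presentations, each with more relators than generators, such that each presentation either is aspherical or presents the trivial group, and it is undecidable which of the groups are trivial.

\begin{proof}[Proof of Theorem C]
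Take one of these presentations, and let $X$ be a triangulated wedge of two copies of its $2$-complex. If the group is nontrivial, then $\pi_d(X)=0$. If it is trivial, then $X$ is homotopy equivalent to a wedge of at least two $2$-spheres, so $\pi_d(X)\ne0$. In that case $X$ is a retract of $\hat X$, and $\pi_d(X)$ injects into $\pi_d(\overline X)$.

Suppose that $b$ exists. List all simplicial maps $\Sigma\to X$ with $\Sigma\in\mathcal S$ and $\size\Sigma\le b(\size X)$. For each, test whether its composition with $X\to\overline X$ is null-homotopic. This is decidable because $\overline X$ is simply connected \cite{FV}. Some composition is essential if and only if the group is trivial, a contradiction.
\end{proof}

\section{Generators of Small Norm}\label{s:gen}

This section proves Lemma~\ref{l:gen}. Let $Y$ be $X$ with a spanning tree collapsed. Put $N=N(Y)$ and $q=d-1$, and let $Z\subseteq N_q$ be the group of spherical elements. By Curtis's theorem,
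\[
\pi_d(X)\cong Z/d_0\widetilde N_{q+1}.
\]
The quotient map $Y\to\overline X$ induces a map $N\to N(\overline X)$ that does not increase norms. Given $w\in Z$ with image $\overline w$, send one facet of $\partial\Delta^{d+1}$ to $(\overline w,1,\dots,1)$ and the others to the base point. By naturality, this map to $P(\overline X)$ represents the image of $[w]\in\pi_d(X)$. It thus suffices to compute generators of $Z$ of norm $2^{O(n^e)}$ and the relations among their classes.

\heading{Generators and relations.}
We first ignore the bound on the norm.

\begin{lemma}\label{l:kernel}
Given boundedly many homomorphisms $\phi_i\colon H\to H'$ between free nilpotent groups of class $c$, one can compute generators of their common kernel in polynomial time.
\end{lemma}
\begin{proof}
Let $H_r$ consist of the $g$ with $\phi_i(g)\in\Gamma_rH'$ for all $i$. Then $H_1=H$, and $H_{c+1}$ is the common kernel. The group $H_{r+1}$ is the kernel of a homomorphism from $H_r$ to a power of the free abelian group $\Gamma_rH'/\Gamma_{r+1}H'$.

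Suppose that $g_1,\dots,g_s$ generate $H_r$. Then $H_{r+1}$ is generated by their iterated commutators of lengths $2,\dots,c$ and by the products $\prod g_j^{a_j}$, where $(a_j)$ runs over a basis of the linear relations among the images of the $g_j$. Such a basis is computable in polynomial time \cite{KB}. By \eqref{e:prod}, each of the $c$ rounds takes polynomial time.
\end{proof}

This gives generators of $Z$ and of $d_0\widetilde N_{q+1}$. Given any generators $w_i$ of $Z$ and $b_j$ of $d_0\widetilde N_{q+1}$, apply the lemma to the map from the free nilpotent group on the letters $w_i,b_j$ to $N_q$. The exponent sums of the letters $w_i$ in the generators of its kernel span the relations among the classes $[w_i]$. It remains to make the $w_i$ small.

\heading{Linear algebra.}
All matrices below have polynomial dimensions. A rational matrix has \emph{height} at most $H$ if some positive integer $D\le H$ multiplies it into an integer matrix with entries of absolute value at most $H$. It is \emph{sparse} if it has a bounded common denominator and its columns have bounded $\ell^1$-norm.

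\begin{lemma}\label{l:cramer}
For a sparse matrix $\Lambda$ with $s\ge1$ rows, one can compute in polynomial time a matrix $\Lambda^-$ of height $2^{O(s)}$ with $\Lambda\Lambda^-\Lambda=\Lambda$. In particular, $1-\Lambda^-\Lambda$ is a projection onto $\ker\Lambda$.
\end{lemma}
\begin{proof}
Invert a largest nonsingular square submatrix, and pad the inverse with zeros. Cramer's rule and Hadamard's inequality give the height.
\end{proof}

Let $\g_j$ be the rational Lie algebra generated by the logarithms of the generators of $N_j$, inside the truncated polynomial ring. It is free nilpotent of class $c$, and we use the basic brackets of these logarithms as a basis. By the Baker--Campbell--Hausdorff formula, $\log N_j\subseteq\g_j$, and the $\g_j$ form a simplicial Lie algebra whose operators commute with $\log$. The operators are sparse, because the image of a basic bracket is given by one of boundedly many formulas.

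Let $\g^s$ be the span of the brackets of weight at least $s$, and put $A=\g/\g^2$. Then $\g^s/\g^{s+1}$ is the $s$th Lie power of $A$. Moreover $H_j(A)\cong H_{j+1}(Y;\Q)$, which vanishes for $j<k$.

\begin{lemma}\label{l:highweight}
For $e<s\le c$, one can compute in polynomial time a linear map $h\colon(\g^s/\g^{s+1})_{q-1}\to(\g^s/\g^{s+1})_q$ of height $2^{O(n)}$ such that $\partial hy=y$ for every cycle $y$.
\end{lemma}
\begin{proof}
The boundary matrices of $A$ are sparse and have $O(n)$ rows. Put $h_A=\partial^-(1-\partial^-\partial)$ in degrees below $k$, and $h_A=0$ in the other degrees. This map has height $2^{O(n)}$, and the chain map $\phi=1-\partial h_A-h_A\partial$ vanishes in degrees below $k$.

On the $s$th tensor power of the chain complex $A$, the identity is homotopic to $\phi^{\otimes s}$ by $\sum_i\phi^{\otimes i}\otimes h_A\otimes1^{\otimes(s-1-i)}$. The map $\phi^{\otimes s}$ vanishes in degrees below $sk$, and $sk>d-2=q-1$.

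The Eilenberg--Zilber maps and homotopy transfer this contraction to the simplicial vector space $A^{\otimes s}$. They are fixed integer combinations of tensor products of simplicial operators, and so are sparse. Finally, the Lie power is a simplicial retract of $A^{\otimes s}$, by the sparse Dynkin map $x_1\otimes\dots\otimes x_s\mapsto\frac1s[\dots[x_1,x_2],\dots,x_s]$.
\end{proof}

Let $\z\subseteq\g_q$ be the subalgebra of spherical elements, and put $\z^r=\z\cap\g_q^r$.

\begin{lemma}\label{l:span}
For each $r\le c$, one can compute in polynomial time integer vectors of norm $2^{O(n^e)}$ that span $\z^r$.
\end{lemma}
\begin{proof}
For $s\ge r$, let $V^s$ consist of the $x\in\g^r_q$ with $d_0x\in\g^s$ and $d_ix=0$ for $i>0$. Thus $V^{c+1}=\z^r$. Put $s_0=\max(r,e+1)$. Then $V^{s_0}=\nu(\ker\Lambda)$, where
\[
\Lambda=d_0\nu\colon\g^r_q\to(\g^r/\g^{s_0})_{q-1}.
\]
This matrix is sparse and has $O(n^e)$ rows (none if $r>e$). By Lemma~\ref{l:cramer}, $V^{s_0}$ is the image of a matrix of height $2^{O(n^e)}$.

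Let $s\ge s_0$ and $x\in V^s$. The class $y$ of $d_0x$ in $\g^s/\g^{s+1}$ is spherical. Regard $hy$ as a combination of basic brackets of weight $s$ in $\g_q$. Modulo $\g^{s+1}$ we have $d_0\nu hy=\nu\partial hy=y$. Hence $x\mapsto x-\nu hy$ maps $V^s$ to $V^{s+1}$, and it is the identity on $V^{s+1}$. It is given by a matrix of height $2^{O(n)}$. Compose these boundedly many surjections and clear denominators.
\end{proof}

\heading{Reducing the generators.}
An element of $\exp\g_q$ with integer coefficients belongs to $N_q$. Indeed, its lowest nonconstant term is a rational Lie polynomial with integer coefficients, hence an integral Lie polynomial. We can remove it by dividing by an element of $N_q$, and continue by induction. Consequently there is a bounded positive integer $D$ such that $\exp(Dz)\in N_q$ for each integer vector $z\in\g_q$.

From the vectors of Lemma~\ref{l:span}, multiplied by $D$, choose for each $r$ vectors $z_{r,i}\in\z^r$ that give a basis of $\z^r/\z^{r+1}$. Together they form a basis of $\z$. The elements $\exp z_{r,i}$ lie in $Z$ and have norm $2^{O(n^e)}$.

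Let $w$ be a generator of $Z$ from Lemma~\ref{l:kernel}. For $r=1,\dots,c$ in turn, expand the current value of $\log w$ in this basis, with coefficients $t_{s,i}$, and replace $w$ by
\[
w\prod_i(\exp z_{r,i})^{-\lfloor t_{r,i}\rfloor}.
\]
Since $[\z,\z^r]\subseteq\z^{r+1}$, this step moves the $t_{r,i}$ into $[0,1)$ and leaves $t_{s,i}$ unchanged for $s<r$. Each step takes polynomial time. At the end all coefficients lie in $[0,1)$, so $w$ has norm $2^{O(n^e)}$. The reduced elements and the $\exp z_{r,i}$ together generate $Z$. This proves Lemma~\ref{l:gen}.\qed

\section{Spreading a Map over a Subdivision}\label{s:spread}

We prove Theorem~\ref{t:spread} first for cochains, then for abelian targets, and then in general. The lattice $\Z^m$ carries the $\ell^1$-norm, $m$ is polynomial in $n$, and $U\ge2$ is an integer. We write $\delta u=u\partial$.

\begin{lemma}\label{l:cochain}
Let $j\ge1$. Suppose that $u\in C^j(K;\Z^m)$ has norm at most $U$ and that $\delta u$ has bounded norm. Then there are a refinement $K'$ with factor $Um$ and a locally computed $v\in C^{j-1}(K';\Z^m)$ of norm $O(U+m)$ such that $up+\delta v$ has bounded norm.
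\end{lemma}
\begin{proof}
For an $i$-simplex $\sigma=(v_{a,b})$ of an edgewise subdivision, put
\[
D_a\sigma=\sum_{b=0}^i(-1)^b(v_{1,0},\dots,v_{1,b},v_{a,b},\dots,v_{a,i}).
\]
This is the prism operator, so $\partial D_a+D_a\partial=p_a-p_1$. Every cochain $u$ therefore satisfies
\begin{equation}\label{e:prism}
up_1+\delta(uD_a)=up_a-(\delta u)D_a.
\end{equation}

{\bf Step 1.} We bound each coordinate. On $K_1=\Esd_UK$, average \eqref{e:prism} over $a$. With $y=\frac1U\sum_auD_a$ we get
\[
up_1+\delta y=\frac1U\sum_aup_a-\frac1U\sum_a(\delta u)D_a.
\]
Since $j\ge1$, the cochain $u$ vanishes on constant rows. By \eqref{e:rows}, the first term on the right has norm at most $d$. The second term is bounded by assumption. Round $y$ down coordinatewise to an integral cochain $v_1$. Then each coordinate of $u_1=up_1+\delta v_1$ is bounded, and $\delta u_1=(\delta u)p_1$ has bounded norm.

{\bf Step 2.} We separate the coordinates. Let $K'=\Esd_mK_1$, and let $u_1^a$ be the $a$th coordinate of $u_1$. Define $v_2$ by $v_2^a=u_1^aD_a$, using the $a$th row for the $a$th coordinate. By \eqref{e:prism}, the value of $u_1p_1+\delta v_2$ on $\sigma$ has norm at most
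\[
\sum_a|u_1^a(p_a\sigma)|+\sum_a|\delta u_1^a(D_a\sigma)|.
\]
By \eqref{e:rows}, the first sum has at most $d$ nonzero terms, and each is bounded. All the chains $D_a\sigma$ lie in one simplex $\tau$ of $K_1$. So the second sum is at most $j+1$ times the sum of the norms of $\delta u_1$ on the faces of $\tau$, which is bounded.

Take $v=v_1p_1+v_2$. The average defining $y$ has boundedly many distinct terms on each simplex, so $v$ is computed locally.
\end{proof}

Let $B$ be a simplicial abelian group with $B_0=0$. Suppose that each $B_j$ has a given basis of at most $m$ elements, in which the simplicial operators are sparse. A family of functions $a\colon K_j\to B_j$, $j\le d$, is \emph{almost simplicial} if $\theta a-a\theta$ has bounded norm for every face or degeneracy operator $\theta$ in this range.

\begin{lemma}\label{l:abelian}
Let $a$ be almost simplicial, of norm at most $U$. There are a refinement $K'$ with factor $(Um)^{O(1)}$ and a locally computed simplicial homotopy $h\colon K'\times\Delta^1\to B$ of norm $(Um)^{O(1)}$ such that $h_0=0$ and $ap+h_1$ has bounded norm.
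\end{lemma}
\begin{proof}
Define $u_j\in C^j(K;\widetilde B_j)$ by $u_j(\sigma)=\nu a(\sigma)$ on nondegenerate simplices, and put $u_{d+1}=0$. Since $\nu$ is a chain map, all the cochains
\begin{equation}\label{e:defect}
\delta u_j-\partial u_{j+1}
\end{equation}
have bounded norm.

We make $u_d,u_{d-1},\dots,u_1$ bounded, in this order. Suppose that $u_i$ is bounded for $i>j$. Then $\delta u_j$ is bounded by \eqref{e:defect}, so Lemma~\ref{l:cochain} applies to $u_j$, with values in $B_j$. Let $v_{j-1}$ be the resulting cochain followed by the sparse projection $\nu$. Pull all cochains back to the refinement. Replace $u_j$ by $u_j+\delta v_{j-1}$, which is bounded, and $u_{j-1}$ by $u_{j-1}+\partial v_{j-1}$. This replacement leaves all the cochains \eqref{e:defect} unchanged, so we can continue. Note that $u_0=0$ throughout, because $B_0=0$.

After $d$ rounds we have a refinement $K'$ and a map $v\colon C_*(K')\to\widetilde B_{*+1}$ such that $up+\partial v+v\partial$ is bounded, where $u$ is the original family. The factor and the norm of $v$ are $(Um)^{O(1)}$.

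By the Dold--Kan correspondence \cite[III.2]{GJ}, composition with $\nu$ is a bijection from simplicial maps $J\to B$ to chain maps $C_*(J)\to\widetilde B$, for any simplicial set $J$. The value of the simplicial map on $\sigma$ is a fixed linear combination of degeneracies of the values of the chain map on faces of $\sigma$. Regard $v$ as a chain homotopy from $0$ to $\partial v+v\partial$, and compose it with the Alexander--Whitney map of $K'\times\Delta^1$. We obtain a simplicial homotopy $h$ of the required norm, with $h_0=0$ and $\nu h_1=\partial v+v\partial$.

The family $b=ap+h_1$ is almost simplicial. Since $a$ is almost simplicial, $\nu a$ is bounded on degenerate simplices. Thus $\nu ap-up$ is bounded, and hence so is $\nu b$. By \eqref{e:nu}, $b(\sigma)-\nu b(\sigma)$ is a fixed combination of simplicial operators applied to the faces of $b(\sigma)$. These faces differ boundedly from the values of $b$ on the faces of $\sigma$. Induction on dimension shows that $b$ is bounded.
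\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:spread}]
Consider the tower $P^c\to\dots\to P^0=*$ for $\overline X$. Since $L^r$ is central in $N^r$, the simplicial abelian group $B^r=\overline WL^r$ acts on $P^r$ by entrywise multiplication. The action is simplicial and free, with quotient $P^{r-1}$. We write it additively, and apply $\lambda$ entrywise.

Let $f^r$ be the projection of $f$ to $P^r$. Suppose that $f^{r-1}$ is bounded, as it is for $r=1$. Write
\[
f^r(\sigma)=\lambda f^{r-1}(\sigma)+a(\sigma),\qquad a(\sigma)\in B^r.
\]
By Lemma~\ref{l:tame}, $a$ has norm $U^{O(1)}$. For an operator $\theta$, the element $\theta a(\sigma)-a(\theta\sigma)$ carries the bounded simplex $\theta\lambda f^{r-1}(\sigma)$ to the bounded simplex $\lambda f^{r-1}(\theta\sigma)$. So $a$ is almost simplicial. With $h$ from Lemma~\ref{l:abelian}, $f^rp+h$ is a homotopy from $f^rp$ to the bounded map $\lambda f^{r-1}p+(ap+h_1)$.

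We lift this homotopy successively to $P^{r+1},\dots,P^c$, so that it starts at $fp$. The prism $\sigma\times\Delta^1$ is obtained from its bottom and sides by filling $\dim\sigma+1$ horns. Suppose that $(x_i)$ is a horn in $P^s$ and that $y$ fills its image in $P^{s-1}$. Write $x_i=d_i\lambda y+b_i$. The $b_i$ form a horn in $B^s$, which has a filler $b$ given by Moore's fixed linear formula \cite[Theorem~17.1]{May}. Then $\lambda y+b$ fills $(x_i)$ and lies over $y$.

Working by induction on $\dim\sigma$, we obtain each value of the lifted homotopy by boundedly many tame operations on data attached to faces of $\sigma$. Its end is thus a locally computed map $K'\to P^c$ of norm $(nU)^{O(1)}$ whose projection to $P^r$ is bounded. Repeat this for $r=1,\dots,c$. The subdivision parameters in each round are chosen from the a priori bounds on the norms.
\end{proof}

\section{Returning to the Original Complex}\label{s:back}

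\begin{proof}[Proof of Lemma~\ref{l:lift}]
This is an argument by carriers. The \emph{support} of a simplex $x$ of $P(\overline X)$ is the subcomplex of $X$ generated by the simplices whose variables occur in the entries of $x$. For a subcomplex $Y\subseteq X$, we have $x\in P(\overline Y)$ if and only if the support lies in $Y$. To see this, apply to the entries the retraction that kills the generators outside $Y$. In particular, the support of a face of $x$ lies in that of $x$.

The \emph{type} of $x$ is the class of the pair $(Y,x)$, with $Y$ the support, under isomorphisms that preserve the total order of the vertices. Two pairs of the same type are related by a unique such isomorphism.

Let $\Ex$ be the right adjoint of $\Sd$, and let $\Ex^\infty$ be Kan's fibrant replacement \cite[III.4]{GJ}. We construct a simplicial map $\kappa$ from the $d$-skeleton of $P(\overline X)$ to $\Ex^\infty\hat X$, and a homotopy from $(\Ex^\infty\iota)\kappa$ to the inclusion into $\Ex^\infty P(\overline X)$. We require that, on a simplex with support $Y$, they take values in $\Ex^\infty\hat Y$ and $\Ex^\infty P(\overline Y)$, and depend only on its type.

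Proceed by induction on dimension, for all $X$ at once. Let $x$ be nondegenerate, of dimension at most $d$, with support $Y$. The map $\Ex^\infty\hat Y\to\Ex^\infty P(\overline Y)$ is a map of Kan complexes that induces isomorphisms on $\pi_j$ for $j\le d$. Hence the map and the homotopy, already defined on $\partial x$, extend over $x$. Choose one extension for each type.

A simplex of bounded norm involves boundedly many variables and has bounded coefficients. So only boundedly many types occur among the values of $f$. There is thus a bounded $t$ such that $\kappa f$ takes values in $\Ex^t\hat X$. Let $g\colon\Sd^tK\to\hat X$ be its adjoint. The homotopy above gives $|\iota g|\simeq|f|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:retract}]
Define $\rho\colon|\hat X|\to|X|$ as the identity on $X$, and send each edge $ov$ to the tree path from the root to $v$. The boundary of a triangle $ouv$ then goes to the loop of $uv$. Extend over the triangle by performing the moves of the contraction one after another. Each move is realized by a reparametrization and a straight-line homotopy inside one simplex. With rational break points, $\rho$ is $(n+\ell)^{O(1)}$-Lipschitz on each simplex, in barycentric coordinates, and can be evaluated at rational points in polynomial time.

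Send a vertex $x$ of $\Esd_S\hat X$ to a vertex of $X$ at which $\rho(x)$ has its largest coordinate. That coordinate is at least $1/(d+2)$. If $S$ is a sufficiently large multiple of the Lipschitz constant, it stays positive on the star of $x$. So we have defined a simplicial approximation of $\rho$.
\end{proof}

\section{Removing the Cone without a Loop Contraction}\label{s:nocert}

This section proves Theorem~\ref{t:nocert}. Put $m=d-2\ge3$. Manifolds are compact and PL. Polyhedra and PL maps are given by triangulations with rational coordinates, and we call them \emph{small} if they are constructed in time polynomial in $2^n+\size\Sigma$.

In bounded dimension, products, compositions, common subdivisions and gluing along boundaries take polynomial time. So does attaching $2$-handles along given loops in the boundary of an orientable manifold of dimension at least $4$: put the loops in general position, off the codimension-two skeleton, and use thin polyhedral tubes. We nest these operations only to bounded depth. If two maps to be glued differ on the common boundary by a small homotopy, we insert a collar that carries the homotopy, without further comment.

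\subsection{A Contractible Manifold over $X$}

Let $l_i$ be the loop of the $i$th edge of $X$. The group $\pi_1(X)$ has a presentation with a generator $x_i$ for each edge, and relators $R_j$ of length at most three for the tree edges and the triangles. Each relator, read in the loops $l_i$, has an evident small null-homotopy in $X$.

\begin{lemma}\label{l:V}
There are small manifolds $M^4\subset V^{d+1}$ and a small map $V\to X$ with the following properties.
\begin{enumerate}
\item[(a)] $M$ is acyclic and has handles of index at most $2$. It contains loops $x_i$ that map to $l_i$, and each $x_i$ has a small homotopy in $M$ to a product of commutators of words in these loops.
\item[(b)] Each $x_i$ has a small homotopy to the core of a small solid torus $S^1\times D^2\subset\partial M$, whose longitude $S^1\times\{\mathrm{pt}\}$ is null-homologous in the exterior $E_i\subset\partial M$.
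\item[(c)] $V$ is contractible, and $\partial V$ is the union of $M\times D^{d-4}$ and a contractible manifold $C$ along their common boundary.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda$ be the sparse matrix whose columns are the exponent sums of the relators. Since $H_1(X)=0$, for each unit vector $\epsilon_i$ we can compute an integer solution of $\Lambda a=\epsilon_i$. Let $D$ be the common denominator of $\Lambda^-$. We have $a=\Lambda^-\epsilon_i+(1-\Lambda^-\Lambda)a$. Subtracting $D(1-\Lambda^-\Lambda)\lfloor a/D\rfloor$ therefore gives an integer solution $a$ with entries $2^{O(n)}$. Put $w_i=\prod_jR_j^{a_j}$.

The word $w_i^{-1}x_i$ has all exponent sums zero. Repeated use of $xux^{-1}v=[x,u]uv$ writes it, in time $2^{O(n)}$, as a product of commutators.

Draw a Kirby diagram \cite{GS}, with $2^{O(n)}$ crossings, that has a dotted circle for each $x_i$ and a $0$-framed curve reading each $w_i$. It defines a small orientable handlebody $M$. The exponent matrix of the $w_i$ is the identity, so $M$ is acyclic. The null-homotopies of the relators give a small map $M\to X$. This proves (a).

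For (b), use the $0$-framed meridian of the $i$th dotted circle. Recall that $\partial M$ is obtained by $0$-surgery on all the curves of the diagram. In $H_1(E_i)$, let $\mu_j$ be the meridian of the curve $w_j$. For $j\ne i$, surgery on the $j$th dotted circle gives $\mu_j=0$. Surgery on $w_i$ gives $x_i+\sum_{j\ne i}\operatorname{lk}(w_i,w_j)\mu_j=0$. So the longitude $x_i$ vanishes.

For (c), let $S$ be a $(d-3)$-ball with one orientable $1$-handle $t_j$ for each relator $R_j$. Let $V$ be $M\times S$ with $2$-handles attached along loops in $\partial M\times\operatorname{int}S$ that represent $t_jR_j^{-1}$. The composition $M\times S\to M\to X$ extends to a small map $V\to X$, again by the null-homotopies of the relators.

The new handles kill a basis of $H_1(M\times S)$, so $V$ is acyclic. The group $\pi_1(V)$ is generated by the $x_i$, and each $R_j=t_j$ is central in it. Since $X$ is simply connected, the $R_j$ normally generate the free group on the $x_i$. Hence $\pi_1(V)$ is abelian, and therefore trivial. So $V$ is contractible.

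The handles of $V$ have index at most $3$, and $\dim V\ge6$. Thus the dual handles have index at least $3$, and $\partial V$ is a simply connected homology sphere. For a ball $D^{d-4}\subset\partial S$, let $C$ be the closure of the complement of $M\times D^{d-4}$ in $\partial V$. It is acyclic by Alexander duality. The dual handles of $M\times D^{d-4}$ also have index at least $3$, so
\begin{equation}\label{e:pi1}
\pi_1\bigl(\partial(M\times D^{d-4})\bigr)\cong\pi_1(M\times D^{d-4}).
\end{equation}
By van Kampen's theorem, $\pi_1(C)=\pi_1(\partial V)=1$. Hence $C$ is contractible.
\end{proof}

\subsection{Fillings}

The loops $x_i$ bound discs in $V$, but we have no bound on the size of these discs. We will construct small substitutes for their products with $m$-manifolds.

\begin{definition}
Let $F$ be a closed $m$-manifold and $\gamma$ a loop in $V$. An \emph{$F$-filling} of $\gamma$ is a $d$-manifold $W$ with $\partial W=F\times S^1$, together with a map $W\to V$ that is $\gamma$ on each circle $\{y\}\times S^1$, such that the identity of the boundary extends to a homotopy equivalence $W\to F\times D^2$. We call $F$ \emph{fillable} if every $x_i$ has a small $F$-filling.
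\end{definition}

The homotopy equivalence is never computed. By the gluing lemma for homotopy equivalences, if we replace a copy of $F\times D^2$ in the interior of a $d$-manifold by $W$, the new manifold maps to the old one by a homotopy equivalence that is the identity outside $W$.

Call $F$ \emph{basic} if $F\cong\partial(H\times D^2)$ for an $(m-1)$-manifold $H$ without closed components.

\begin{lemma}\label{l:basic}
A basic manifold with a triangulation of bounded size is fillable.
\end{lemma}
\begin{proof}
We take $H$ and the homeomorphism from a finite table, and may assume that $H$ is connected. Let $E=E_i$. Remove the interior of $H\times S^1\times D^2$ from $\partial(H\times M)$. What remains is
\[
W_0=(\partial H\times M)\cup(H\times E),\qquad\partial W_0=F\times S^1.
\]
Map it to $M\subset V$ by projection. On the boundary this map has a small homotopy to $x_i$. If $M$ is replaced by $D^2\times D^2$ and $E$ by $D^2\times S^1$, the same construction yields $F\times D^2$.

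By Lemma~\ref{l:V}(b), the identity of the solid torus extends to a map of pairs $(M,E)\to(D^2\times D^2,D^2\times S^1)$. It is a homology equivalence on $M$ and on $E$. It induces a map $\psi\colon W_0\to F\times D^2$ that is the identity on the boundary and commutes with the projections to $H$. By the K\"unneth formula and the Mayer--Vietoris sequence, $\psi$ is a homology equivalence with coefficients in $\Z[\pi_1H]$.

The map $\pi_1E\to\pi_1M$ is onto. Attaching any component of $\partial H\times M$ to $H\times E$ kills exactly its kernel, and there is at least one component. Hence $\pi_1W_0=\pi_1H\times\pi_1M$. In the same way $\pi_1(F\times D^2)=\pi_1H$.

Choose a ball $D^{d-4}\subset\partial H$. After a collar is added to $W_0$, the submanifold $D^{d-4}\times M$ lies in the interior. Replace it by $C$, mapped to $V$ by inclusion, and call the result $W$. On $\partial C$, the inclusion and the projection to $M$ differ by a contraction of the ball, so we obtain a small map $W\to V$.

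By \eqref{e:pi1}, the replacement kills the factor $\pi_1M$, so $\pi_1W=\pi_1H$. The map $\psi$ sends $\partial C$ into the ball $D^{d-4}\times D^4$, and so extends over $C$. We have exchanged one acyclic piece for another, and the coefficient system is trivial on both. Thus $W\to F\times D^2$ is still a homology equivalence over $\Z[\pi_1H]$, and it is now an isomorphism on $\pi_1$. By Whitehead's theorem it is a homotopy equivalence.
\end{proof}

We write $\mathcal DF$ for the double of a manifold $F$ along its boundary.

\begin{lemma}\label{l:double}
Let the small closed manifold $F$ be the union of two $m$-dimensional submanifolds $F_-$ and $F_+$, which are subcomplexes and meet in their common boundary $J$. If $\mathcal DF_-$ and $\mathcal DF_+$ are fillable, then so is $F$.
\end{lemma}
\begin{proof}
Fillings of several loops give a filling of their product: glue them to the product of the manifold with a disc with holes. Reflecting $S^1$ inverts a loop. So every small word in the $x_i$ has small $\mathcal DF_\pm$-fillings. By Lemma~\ref{l:V}(a), it suffices to construct an $F$-filling of a commutator $[a,b]$ of such words.

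Insert a collar, so that $F=F_-\cup(J\times[-1,1])\cup F_+$. This is harmless, since the old and new triangulations bound the small cylinder $(F_-\times I)\cup(J\times\Delta^2)\cup(F_+\times I)$.

Let $T$ be a torus with one hole, and let $\alpha,\beta\subset T$ be simple closed curves that cross once. Map $T$ to $V$ so that $\alpha$, $\beta$ and $\partial T$ go to $a$, $b$ and $[a,b]$. Map $F\times T$ to $V$ through $T$. With annular neighbourhoods $I\times\alpha$ and $I\times\beta$, the submanifolds
\[
F_-\times I\times\alpha\qquad\text{and}\qquad F_+\times I\times\beta
\]
of $F\times T$ are disjoint. Their boundaries are $\mathcal DF_-\times\alpha$ and $\mathcal DF_+\times\beta$. Remove their interiors, and glue in a $\mathcal DF_-$-filling of $a$ and a $\mathcal DF_+$-filling of $b$. This gives a small manifold with boundary $F\times\partial T$ and a small map to $V$.

To see that it is an $F$-filling, it suffices to show that gluing in $\mathcal DF_-\times D^2$ and $\mathcal DF_+\times D^2$ instead would give $F\times D^2$. Over $F_-$, the fibre would be $T$ surgered along $\alpha$, which is a disc. Over $F_+$, it would be $T$ surgered along $\beta$, again a disc. Over the collar we would have $J\times\Omega$, where $\Omega$ is $T\times[-1,1]$ with $2$-handles attached along $\alpha\times\{-1\}$ and $\beta\times\{1\}$. Since the curves cross once, $\Omega$ is a $3$-ball. It is therefore a product $D^2\times[-1,1]$ between the two discs, compatibly with $\partial T\times[-1,1]$. The three pieces together form $F\times D^2$, with the given boundary.
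\end{proof}

We call the passage from $F$ to $\mathcal DF_-\sqcup\mathcal DF_+$ a \emph{cut}.

\begin{lemma}\label{l:cuts}
Let $F$ be a closed combinatorial $m$-manifold with bounded vertex degrees, $m\ge3$. Boundedly many cuts turn $F$ into a disjoint union of basic manifolds of bounded size. Consequently, if $F$ is small, it is fillable.
\end{lemma}
\begin{proof}
Use the handle decomposition given by the second barycentric subdivision. Let $U_i$ be the disjoint union of the $i$-handles, which are the stars of the barycentres of the $i$-simplices. Each $i$-handle is a product $D^i\times D^{m-i}$ of manifolds with corners. It meets $U_j$ in a set of the form $\Phi_j\times D^{m-i}$ if $j<i$, and $D^i\times\Phi_j$ if $j>i$, where $\Phi_j$ is a face of the corresponding factor.

First cut between $U_0\cup\dots\cup U_{m-2}$ and $U_{m-1}\cup U_m$. In the first double, cut off the copies of $U_0$. In the double of the remainder, cut off the copies of $U_1$, and so on. In the second double, cut between the copies of $U_{m-1}$ and those of $U_m$. Each handle of $F$ then gives one closed manifold of bounded size, obtained by doubling the handle successively along certain parts of its boundary. Such an iterated double does not depend on the order of the parts, and it commutes with products. We check that each one is basic.

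\emph{Index $m$.} The two parts are $\Phi_{m-1}$, which is a union of disjoint balls, and the rest of the boundary. Doubling along the first gives an orientable $1$-handlebody. It has the form $H_1\times D^{m-2}$ with $H_1$ a planar surface. Its double is $\partial(H_1\times D^{m-1})$, which is basic because $m\ge3$.

\emph{Index $m-1$.} Each factor is doubled along its whole boundary. We obtain $S^{m-1}\times S^1=\partial(S^1\times D^{m-2}\times D^2)$, which is basic.

\emph{Index $i\le m-2$.} Put $s=m-i$. The core $D^i$ is doubled along $\Phi_0,\dots,\Phi_{i-1}$, and gives a closed $i$-manifold $Q$. The cocore $D^s$ is doubled along
\[
S_+=\Phi_{m-1}\cup\Phi_m\qquad\text{and}\qquad S_-=\Phi_{i+1}\cup\dots\cup\Phi_{m-2},
\]
and gives a closed manifold $Q^*$. We claim that $Q^*=\partial(H_0\times D^2)$ for a connected $H_0$ with nonempty boundary. Then $Q\times Q^*=\partial(Q\times H_0\times D^2)$ is basic.

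If $s=2$, the part $S_-$ does not occur, and $Q^*=S^2=\partial(I\times D^2)$. Let $s\ge3$. The sphere $\partial D^s$ is a subdivision of the link of an $i$-simplex, and $S_+$ is a regular neighbourhood of the dual graph $\Theta$ of this link. The graph is connected. Doubling $D^s$ along $S_-$ gives the exterior of $\Theta\subset S^{s-1}$ in $S^s$. The graph is unknotted in $S^s$, by planarity if $s=3$ and by general position if $s\ge4$. Its exterior is therefore a boundary connected sum of copies of $S^{s-2}\times D^2$. This is $H_0\times I$, where $H_0$ is an $(s-1)$-ball with some open balls removed. Its double is $\partial(H_0\times D^2)$, as claimed.

The last statement follows from Lemma~\ref{l:basic} and boundedly many applications of Lemma~\ref{l:double}.
\end{proof}

\subsection{Assembling the Sphere}

\begin{proof}[Proof of Theorem~\ref{t:nocert}]
Let $\tau_i\subset\hat X$ be the cone on the $i$th edge of $X$. It is a maximal simplex. Choose a smaller concentric triangle $D_i^2$ in its interior. A simplex of $\Sigma$ mapped onto $\tau_i$ is a join $\sigma_0*\sigma_1*\sigma_2$, and its part over $D_i^2$ is a polytope combinatorially equivalent to $\sigma_0\times\sigma_1\times\sigma_2\times D_i^2$. This gives a small homeomorphism
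\[
g^{-1}(D_i^2)\cong F_i\times D_i^2
\]
over $D_i^2$. Here $F_i$ is the fibre over the barycentre. It is a closed PL $m$-manifold, and its barycentric subdivision has bounded vertex degrees. By Lemma~\ref{l:cuts}, there is a small $F_i$-filling $W_i$ of $x_i$.

Define a retraction $\rho\colon|\hat X|\to|X|$ as follows. Send the edges of the cone to tree paths, so that $\partial\tau_i$ goes to $l_i$. On the annulus between $\partial\tau_i$ and $\partial D_i^2$, use a small homotopy from $l_i$ to the image of $x_i$. On $D_i^2$, use any disc in $V$ bounded by $x_i$, followed by $V\to X$. These discs are not computed. Outside them, $\rho$ is small.

Let $\Sigma'$ be $\Sigma$ with each $F_i\times D_i^2$ replaced by $W_i$. There is a homotopy equivalence $\psi\colon\Sigma'\to\Sigma$ that is the identity outside the $W_i$. Since $d\ge5$, the generalized Poincar\'e theorem \cite{Smale,RS} shows that the closed PL manifold $\Sigma'$ is homeomorphic to $S^d$. We orient it to agree with $\Sigma$ on their common part.

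Define $g'\colon\Sigma'\to X$ by $\rho g$ outside the $W_i$, and by $W_i\to V\to X$ on $W_i$. This map is small. On $W_i$, the maps $g'$ and $\rho g\psi$ factor through maps to $V$ that agree on $\partial W_i$. Since $V$ is contractible, $g'\simeq\rho g\psi$.

Finally, take a small triangulation of $\Sigma'$ on which $g'$ maps each simplex linearly into a simplex of $X$. Move the image of each vertex to a vertex of the smallest simplex containing it. The result is a simplicial map homotopic to $g'$, and it represents $\rho_*[g]$.
\end{proof}

\end{document}
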